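\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cL}{{\mathcal{L}}}


\begin{document}

\title{A short proof of the identifiability of binary Segre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bocci and Chiantini
that the Segre product $(\PP^1)^m$, $m>5$, is $k$-identifiable whenever
$k+1\leq 2^{m-1}/m$. It consists in examining one explicit set of coordinate
points, indexed by subsets of $\{1,\dots,m\}$ whose sum is divisible by $2m$.

\smallskip\noindent
\textbf{MSC.} 14N07, 15A69, 94B25.
\end{abstract}

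\maketitle

\section{Introduction}

This paper deals with the uniqueness of the decomposition of a general sum of
$k+1$ decomposable tensors in $(\CC^2)^{\otimes m}$. In geometric terms, let $X$
be a projective variety and call {\it $(k+1)$-secant} a $k$-space spanned by
$k+1$ points of $X$. The closure of the union of these spaces is the secant
variety $S^k(X)$, and one asks how many of them pass through its general point.
We give a new proof of the following result of Bocci and Chiantini
(\cite{BC}, Theorem 1.1).

\begin{Thm}\label{main}
Let $X=(\PP^1)^m\subset\PP^{2^m-1}$ be the Segre product of $m>5$ lines, and
assume $k+1\leq 2^{m-1}/m$. Then exactly one $(k+1)$-secant $k$-space passes
through a general point of $S^k(X)$. The $k+1$ points of $X$ which span it are
also unique, up to order.
\end{Thm}

A variety which satisfies this conclusion is called {\it $k$-identifiable}.
\smallskip

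The proof in \cite{BC} rests on the computation of the dimensions of all secant
varieties of $(\PP^1)^m$, by Catalisano, Geramita and Gimigliano \cite{CGG2}, and
on the theory of weakly defective varieties of Chiantini and Ciliberto
\cite{CC1,CC2}. Later proofs reach larger values of $k$. Bocci, Chiantini and
Ottaviani \cite{BCO} argue by induction on $m$, starting from computer
calculations. Casarotti and Mella \cite{CM} obtain the range
$k+2\leq 2^m/(m+1)$, again using \cite{CGG2}. Massarenti and Mella \cite{MM}
prove a general theorem which deduces identifiability from the non-defectivity
of the next secant variety. For $m\geq 8$, Theorem \ref{main} also follows by
combining their theorem, whose proof is a delicate study of contact loci, with
the short non-defectivity argument of Blomenhofer and Casarotti \cite{BlC}.

Our aim is simplicity, and we do not recover these larger ranges. The proof
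below needs no induction, no computer, no previous result on dimensions of secant
varieties and no structure theory of contact loci.
\smallskip

The method is to place the $k+1$ points at coordinate points, indexed by the
words of an error-correcting code. It is well known that the tangent spaces at
such points are independent: this is the rook covering argument for dimensions of
secant varieties (see \cite{E}, \cite{CGG1}, and Section 6 of \cite{D}). We observe that
the same configuration can prove {\it uniqueness}. Indeed, by a criterion of
Chiantini, Ottaviani and Vannieuwenhoven, it suffices that one of the points be
isolated in the tangential contact locus, and this can be read off from the words
of weight three. A code of Levenshtein \cite{L}, with at most one word removed,
passes the test, and its size accounts for the bound $2^{m-1}/m$.
Thus the criterion and the code are both known. Our contribution is the use of the code
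to control the contact locus, which we have not found in the literature.

We prove the criterion in Section \ref{background} and the theorem in
Section \ref{proof}. Section \ref{small} only contains illustrations.

\section{Geometric background}\label{background}

The ground field is $\CC$. Besides basic dimension theory, we use the inverse
function theorem and Chevalley's semicontinuity theorem: for a morphism
$f\colon Z\to B$ of algebraic sets, the function $z\mapsto\dim_z f^{-1}(f(z))$ is
Zariski upper semicontinuous on $Z$ (\cite{EGA}, 13.1.3).

Let $X\subset\PP(V)$ be a smooth, irreducible projective variety of dimension
$m\geq1$, and let $Y\subset V\setminus\{0\}$ be the cone over $X$, with the vertex
removed. The tangent space $T_y\subset V$ to $Y$ at $y$ has dimension $m+1$,
contains $y$, and depends only on $[y]\in X$.

\begin{Def}
For $u=(u_0,\dots,u_k)\in Y^{k+1}$, we write $\langle u\rangle\subset V$ for the
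span of the $u_i$'s, and we set
$$W(u)=T_{u_0}+\dots+T_{u_k},\qquad \Gamma(u)=\{[y]\in X:\ T_y\subset W(u)\}.$$
The set $\Gamma(u)$, which contains every $[u_i]$, is the {\it tangential contact
locus} of $u$.
\end{Def}

The next statement is essentially Proposition 2.3 of \cite{COV}, which refines
Proposition 2.4 of \cite{CO}. The idea of rescaling the summands comes from
those papers, and Step 3 is a case of the classical trisecant lemma. We give a
full proof.

\begin{Prop}\label{crit}
Assume that, for some $p\in Y^{k+1}$,
\begin{itemize}
\item[(a)] the sum $W(p)=T_{p_0}+\dots+T_{p_k}$ is direct;
\item[(b)] $[p_0]$ is an isolated point of $\Gamma(p)$.
\end{itemize}
Then $X$ is $k$-identifiable.
\end{Prop}

\begin{proof}
{\it Step 1: passing to general points.}
Let $\Omega\subset Y^{k+1}$ be the Zariski open set where the sum $W(u)$ is
direct. The loci $\Gamma(u)$ are the fibers over $\Omega$ of the closed subset of
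$\Omega\times X$ defined by $\dim(W(u)+T_y)\leq(k+1)(m+1)$. By semicontinuity,
the set of $u\in\Omega$ such that $[u_i]$ is isolated in $\Gamma(u)$ is open, for
each $i$. It is not empty, as it contains a permutation of $p$. Since $Y^{k+1}$
is irreducible, the intersection $U$ of these $k+1$ sets is open and dense.

Let $S\subset V$ be the cone over $S^k(X)$, and consider the dominant map
$$\sigma\colon Y^{k+1}\to S,\qquad \sigma(u)=u_0+\dots+u_k.$$
At $u\in U$ its differential is injective, with image $W(u)$. Hence
$\dim S=\dim Y^{k+1}$. For dimension reasons, a general $z\in S$ is then a smooth
point of $S$, it is not a sum of fewer than $k+1$ elements of $Y$, and
$\sigma^{-1}(z)$ is a non-empty subset of $U$. In particular, any $k+1$ points of
$X$ whose span contains $[z]$ come from an element of $\sigma^{-1}(z)$. So we fix
$x,y\in\sigma^{-1}(z)$ and compare them.
\smallskip

{\it Step 2: the secant space is unique.}
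By the inverse function theorem, $\sigma$ is a local biholomorphism to $S$ at
both $x$ and $y$. So there are a Euclidean open neighborhood $N\subset U$ of $x$
and a holomorphic map $\psi=(\psi_0,\dots,\psi_k)\colon N\to U$ such that
$\psi(x)=y$ and, for all $u\in N$,
$$\sigma(\psi(u))=\sigma(u),\qquad W(\psi(u))=T_{\sigma(u)}S=W(u).$$
Fix $u\in N$ and put $u'=(\lambda_0u_0,\dots,\lambda_ku_k)$, with all $\lambda_i$
close to $1$. Then
$$W(\psi(u'))=W(u')=W(u)=W(\psi(u)).$$
Thus $[\psi_j(u')]$ belongs to $\Gamma(\psi(u))$. Being close to the isolated
point $[\psi_j(u)]$, it is equal to it. Therefore
$\sum_i\lambda_iu_i=\sum_j\psi_j(u')$ lies in $\langle\psi(u)\rangle$. These sums
fill an open subset of $\langle u\rangle$, and both spaces have dimension $k+1$.
Hence
$$\langle u\rangle=\langle\psi(u)\rangle\qquad\text{for all }u\in N.$$
In particular $x$ and $y$ span the same space $L$.
\smallskip

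{\it Step 3: the points are unique.}
Fix $j$. By Step 2 we can write $\psi_j(u)=\sum_i a_i(u)u_i$, with $a_i$
holomorphic on $N$. Differentiate at $x$, moving only the entry $x_i$, in a
direction $\xi\in T_{x_i}$. We get $a_i(x)\xi\in T_{y_j}+L$. So the space
$(T_{y_j}+L)/L$, which has dimension at most $m$, contains $(T_{x_i}+L)/L$ whenever
$a_i(x)\neq0$. As the sum $W(x)$ is direct, the latter spaces are independent
and of dimension $m$. Hence only one $a_i(x)$ is non-zero, and $[y_j]=[x_i]$ for
that $i$. Since the $[y_j]$'s are distinct, they are a permutation of the
$[x_i]$'s.
\end{proof}

\section{Proof of the Theorem}\label{proof}

From now on $V=(\CC^2)^{\otimes m}$ and $X=(\PP^1)^m$. Fix a basis $f_0,f_1$ of
$\CC^2$. For $A\subset\{1,\dots,m\}$, let $e_A$ be the tensor product which has
$f_1$ in the positions belonging to $A$, and $f_0$ elsewhere. The $e_A$'s lie in
$Y$ and form a basis of $V$.

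By a {\it code} we mean a family $\cC$ of subsets of $\{1,\dots,m\}$, called
{\it words}, such that $\emptyset\in\cC$ and the symmetric difference
$A\triangle B$ of two distinct words has at least three elements. A word with
exactly three elements is a {\it triple}. A pair $\{i,j\}$, $i\neq j$, is
{\it free} if it lies in no triple of $\cC$.

\begin{Lem}\label{free}
Let $\cC$ be a code such that every index $i\in\{1,\dots,m\}$ belongs to a free
pair. Then $X$ is $k$-identifiable for $k+1\leq|\cC|$.
\end{Lem}

\begin{proof}
Choose distinct words $A_0=\emptyset,A_1,\dots,A_k$. We apply Proposition
\ref{crit} to $p=(e_{A_0},\dots,e_{A_k})$. By the Leibniz rule, the tangent space
at $e_A$ is spanned by the $e_B$'s with $|A\triangle B|\leq1$. No $B$ occurs for
two distinct words, so (a) holds.

No word has one or two elements. So a word $A$ with $|A\triangle\{i,j\}|\leq1$
must be a triple containing $\{i,j\}$. It follows that, for a free pair
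$\{i,j\}$, the coefficient of $e_{\{i,j\}}$ vanishes on $W(p)$.

Now parametrize an affine neighborhood of $[e_\emptyset]$ in $X$ by
$$y(t)=(f_0+t_1f_1)\otimes\dots\otimes(f_0+t_mf_1)
=\sum_A\Big(\prod_{i\in A}t_i\Big)e_A,$$
and suppose that $[y(t)]\in\Gamma(p)$. Given $i$, take a free pair $\{i,j\}$. The
tangent vector $\partial y/\partial t_j$ lies in $W(p)$, and its coefficient of
$e_{\{i,j\}}$ is $t_i$. Thus $t_i=0$ for all $i$, which gives (b).
\end{proof}

The code we need is due to Levenshtein \cite{L}. We estimate its size by the
usual count with roots of unity (compare \cite{S}).

\begin{Lem}\label{lev}
The family
$$\cL=\Big\{A\subset\{1,\dots,m\}:\ \sum_{i\in A}i\equiv0\pmod{2m}\Big\}$$
is a code with at least $2^{m-1}/m$ words.
\end{Lem}

\begin{proof}
For distinct $i,j\in\{1,\dots,m\}$, none of $i$, $i+j$, $i-j$ is divisible by
$2m$. Hence $\cL$ is a code. Expanding the products, one sees that
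$$|\cL|=\frac1{2m}\sum_{\zeta^{2m}=1}\ \prod_{i=1}^m(1+\zeta^i).$$
The root $\zeta=1$ contributes $2^m$ to the sum, so it is enough to check that
every product is a non-negative real number. If $\zeta^m=-1$, the last factor
is $0$. If $\zeta^m=1$, the last factor is $2$, the factors of indices $i$ and
$m-i$ are complex conjugates, and the factor of index $m/2$, if there is one, is
$0$ or $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We exhibit a code, with at least $\lfloor2^{m-1}/m\rfloor$ words, to which
Lemma \ref{free} applies.

Assume $m$ is even. In any code, two distinct triples containing $i$ have no
other common element. So the triples containing $i$ cover an even number of the
remaining $m-1$ indices, and they miss some $j$. The pair $\{i,j\}$ is free, and
we can take $\cC=\cL$.

Assume $m$ is odd. Then $2^{m-1}/m$ is not an integer, so that
$|\cL|-1\geq\lfloor2^{m-1}/m\rfloor$ and we can spare one word. A triple of $\cL$
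has sum exactly $2m$, hence the only one containing $1$ is $\{1,m-1,m\}$. Let
$\cC$ be obtained from $\cL$ by removing it. Then all the pairs $\{1,j\}$ are
free, and every index belongs to one of them.
\end{proof}

\section{Examples for small $m$}\label{small}

The argument only uses $m\geq3$. For $m=5$ it gives $k\leq2$, so there is no
conflict with the failure of $4$-identifiability found in \cite{BC}.

\begin{Ex}
For $m=6$, the theorem asks for $5$ words. Writing subsets as strings, we have
$$\cL=\{\emptyset,\ 156,\ 246,\ 345,\ 1236,\ 1245\},$$
and the free pairs $12$, $14$, $25$, $36$ cover all the indices. As we saw, for
even $m$ Lemma \ref{free} applies to {\it every} code. So the shortened Hamming
code
$$\{\emptyset,\ 123,\ 145,\ 246,\ 356,\ 1256,\ 1346,\ 2345\}$$
shows that $(\PP^1)^6$ is $k$-identifiable for $k+1\leq8$. The remaining value
allowed by the count of dimensions, $k+1=9$, is checked by computer in \cite{BC}.
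\end{Ex}

\begin{Ex}
For $m=7$, the theorem asks for $9$ words. The code $\cL$ has $10$, and after
removing $167$ we are left with
$$\emptyset,\ 257,\ 347,\ 356,\ 1247,\ 1256,\ 1346,\ 2345,\ 1234567.$$
Here the choice of the code matters. For the perfect Hamming code, which has
$16$ words, no pair is free, $W(p)=V$, and the contact locus is the whole of $X$.
\end{Ex}

\begin{thebibliography}{CGG2}

\bibitem[BlC]{BlC} A. Taveira Blomenhofer, A. Casarotti,
{\it Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem[BC]{BC} C. Bocci, L. Chiantini,
{\it On the identifiability of binary Segre products},
J. Algebraic Geom. 22 (2013), 1--11.

\bibitem[BCO]{BCO} C. Bocci, L. Chiantini, G. Ottaviani,
{\it Refined methods for the identifiability of tensors},
Ann. Mat. Pura Appl. 193 (2014), 1691--1702.

\bibitem[CM]{CM} A. Casarotti, M. Mella,
{\it From non defectivity to identifiability}, arXiv:1911.00780.

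\bibitem[CGG1]{CGG1} M.V. Catalisano, A.V. Geramita, A. Gimigliano,
{\it Ranks of tensors, secant varieties of Segre varieties and fat points},
Linear Algebra Appl. 355 (2002), 263--285.

\bibitem[CGG2]{CGG2} M.V. Catalisano, A.V. Geramita, A. Gimigliano,
{\it Secant varieties of $\PP^1\times\dots\times\PP^1$ ($n$-times) are not
defective for $n\geq5$}, J. Algebraic Geom. 20 (2011), 295--327.

\bibitem[CC1]{CC1} L. Chiantini, C. Ciliberto,
{\it Weakly defective varieties},
Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem[CC2]{CC2} L. Chiantini, C. Ciliberto,
{\it On the concept of $k$-secant order of a variety},
J. London Math. Soc. 73 (2006), 436--454.

\bibitem[CO]{CO} L. Chiantini, G. Ottaviani,
{\it On generic identifiability of $3$-tensors of small rank},
SIAM J. Matrix Anal. Appl. 33 (2012), 1018--1037.

\bibitem[COV]{COV} L. Chiantini, G. Ottaviani, N. Vannieuwenhoven,
{\it An algorithm for generic and low-rank specific identifiability of complex
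tensors}, SIAM J. Matrix Anal. Appl. 35 (2014), 1265--1287.

\bibitem[D]{D} J. Draisma,
{\it A tropical approach to secant dimensions},
J. Pure Appl. Algebra 212 (2008), 349--363.

\bibitem[E]{E} R. Ehrenborg,
{\it On apolarity and generic canonical forms},
J. Algebra 213 (1999), 167--194.

\bibitem[EGA]{EGA} A. Grothendieck,
{\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie},
Publ. Math. IH\'ES 28 (1966).

\bibitem[L]{L} V.I. Levenshtein,
{\it Binary codes capable of correcting deletions, insertions and reversals}
(in Russian), Dokl. Akad. Nauk SSSR 163 (1965), 845--848.

\bibitem[MM]{MM} A. Massarenti, M. Mella,
{\it Bronowski's conjecture and the identifiability of projective varieties},
arXiv:2210.13524.

\bibitem[S]{S} N.J.A. Sloane,
{\it On single-deletion-correcting codes}, in: Codes and Designs,
de Gruyter, Berlin, 2002, 273--291.

\end{thebibliography}

\end{document}
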